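\documentclass[10pt]{memoir}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{palatino}
\usepackage{geometry}

\title{The Failure of Square-Root Cancellation in the Lattice Point Problem for Cofinite Kleinian Groups with Unitary Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\df}{\equiv}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}

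\begin{document}
\maketitle

\begin{abstract}
We study the sum of a unitary representation of a cofinite Kleinian group over the lattice points in a ball of radius $R$. Spectral theory evaluates this sum with a remainder $O(e^{3R/2})$, uniformly in the representation. Square-root cancellation would give $O(e^{(1+\epsilon)R})$. For every cofinite Kleinian group we construct finite-dimensional unitary representations, depending on $R$, whose remainder is $\gg e^{4R/3}$. The corresponding exponent for every cofinite Fuchsian group is $5/8$. The same construction shows that $T^2/\log T$ is the exact order of the uniform remainder in the pointwise Weyl law. The representations are obtained by bending a regular representation along a quasi-Fuchsian surface.
\end{abstract}

\tableofcontents*

\chapter{Introduction}

The hyperbolic lattice point problem has a long history, both for Fuchsian groups (\cite{Patterson}, \cite{Iwaniec}, \cite{PR}) and for Kleinian groups (\cite{LP}, \cite{Elstrodt}). As in \cite{Friedman}, we speak of the \emph{vector case} when the group carries a unitary representation, and of the \emph{scalar case} when it does not. Friedman \cite{Friedman} supplied the spectral theory of the three-dimensional vector case. The remainder estimates that come from such a theory discard all the oscillation in the spectral expansion, and for that reason they are expected to be far from the truth. Our aim is to show that in the vector case the expected cancellation can be absent.

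Let $\Gamma<\PSL(2,\CC)$ be a cofinite Kleinian group\footnote{The group may be cocompact, and it may have torsion.}, and fix $P,Q\in\HH$. For a unitary representation $\chi$ of $\Gamma$ on a space $V$ set
$$ N(R,\chi)\df\sum_{d(P,\gamma Q)\le R}\chi(\gamma). $$
This is an operator on $V$, and $\|\cdot\|$ will denote the operator norm. Suppose that $\dim V<\infty$. Let $\Delta(\Gamma,\chi)$ be the positive Laplacian on functions satisfying $f(\gamma x)=\chi(\gamma)f(x)$, and let $f_m$ be its orthonormal eigenfunctions, with eigenvalues $\lambda_m=1+t_m^2$. The main term and the \emph{lattice point remainder} are
\begin{gather*}
M(R,\chi)\df\sum_{\lambda_m\le1}\left(4\pi\int_0^R\frac{\sin t_mr}{t_m}\,\sinh r\,dr\right)f_m(P)\otimes\overline{f_m(Q)},\\
E(R,\chi)\df N(R,\chi)-M(R,\chi).
\end{gather*}
Let $\Theta(T,\chi)$ be the value at $(P,Q)$ of the kernel of the spectral projection of $\Delta(\Gamma,\chi)$ onto $[0,1+T^2]$. The \emph{Weyl remainder} is
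$$ \Rm(T,\chi)\df\Theta(T,\chi)-\frac{T^3}{6\pi^2}\sum_{\gamma Q=P}\chi(\gamma). $$
The methods of Lax and Phillips \cite{LP} and of B\'erard \cite{Berard} give
\begin{equation}\label{eqClassical}
\|E(R,\chi)\|\ll e^{3R/2},\qquad \|\Rm(T,\chi)\|\ll\frac{T^2}{\log T},
\end{equation}
with constants that do not depend on $\chi$ or on its dimension (see \S\ref{secUpper}).

The sum $N(R,\chi)$ has about $e^{2R}$ terms, so square-root cancellation means a remainder $O(e^{(1+\epsilon)R})$. The classical $\Omega$-results of Phillips and Rudnick \cite{PR} are consistent with this exponent. In two dimensions, upper bounds of square-root strength have recently been obtained for typical centres (\cite{CD}, \cite{Voskou}). Our main result is the following (see Theorem~\ref{thmLattice}).

\begin{thm*}
There are constants $c,C>0$ such that every interval of length $C$ in $[C,\infty)$ contains an $R$ for which
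$$ \|E(R,\chi)\|\ge c\,e^{4R/3} $$
for some unitary representation $\chi$ of dimension at most $e^{CR}$. In place of the bound on the dimension, one may require that $\chi$ have finite image.
\end{thm*}

In particular the estimate $\|E(R,\chi)\|\ll_\epsilon(\dim V)^\epsilon e^{(1+\epsilon)R}$ is false for every $\Gamma$ and every pair of centres. Small eigenvalues are not the cause. In \S\ref{secGap} we give a single representation on a Hilbert space, with $\Delta(\Gamma,\chi)\ge1-\epsilon$, for which the sum $N(R,\chi)$ itself is $\Omega(e^{4R/3})$. In \S\ref{secTwo} we treat Selberg's circle problem. There the conjectured exponent is $1/2$, the known one is $2/3$, and we obtain the lower bound $5/8$ in the vector case.

For the Weyl remainder our lower bound meets the upper bound. We prove in \S\ref{secWeyl}:

\begin{thm*}
There are constants $c,C>0$ such that, for every large $T$,
$$ c\,\frac{T^2}{\log T}\le\ \sup_{\chi}\ \sup_{cT\le t\le CT}\|\Rm(t,\chi)\|\ \ll\frac{T^2}{\log T}, $$
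where $\chi$ runs over the finite-dimensional unitary representations of $\Gamma$.
\end{thm*}

Thus no argument that is uniform in $\chi$ can improve B\'erard's estimate, for any Kleinian group.

Both theorems come from a flat bundle in which a wave sent out from $P$ refocuses at $Q$ after a logarithmic time. Such revivals are familiar for quantized toral automorphisms (\cite{FND}). To produce one we write a lattice point as $\gamma=a^{-1}b$, where $a$ and $b$ have half the length of $\gamma$. Theorem~\ref{thmBend} says that, for a positive proportion of the $a$ and $b$, \emph{any} matrix $(B_{ab})$ of norm at most one is a matrix coefficient $\langle\chi(a^{-1}b)u,v\rangle$, and that this coefficient can be made to vanish on the rest of the ball. We then take for $B$ a discretized wave operator.

On a free group, matrix coefficients can be prescribed on a ball by means of the extension theory of positive definite functions (\cite{BT}). A cofinite Kleinian group is never virtually free. Our substitute is the bending construction of Thurston and of Johnson and Millson \cite{JM}, which we apply to a regular representation. The surfaces along which we bend are provided by \cite{KM}, \cite{BC}, \cite{Agol} and \cite{Wise}.

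Two limitations should be stated. The finite-dimensional representations depend on $R$ or $T$, so we prove nothing about a fixed finite-dimensional $\chi$, and in particular nothing about the scalar conjecture. Also, we do not close the gap between the exponents $4/3$ and $3/2$.

\chapter{Prerequisite Material}

We collect here the known results that will be used. Implied constants may depend on $\Gamma$, $P$, $Q$ and on the choices fixed in \S\ref{secWalls} and \S\ref{secShellStatement}. They never depend on $\chi$.

\section{Harmonic Analysis on $\HH$}

For an even function $k\in C_c^\infty(\RR)$, the Selberg transform and its inverse are
\begin{equation}\label{eqTransform}
h(t)=\frac{4\pi}{t}\int_0^\infty k(r)\sin(tr)\sinh r\,dr,\qquad
k(r)=\frac1{2\pi^2\sinh r}\int_0^\infty h(t)\,t\sin(tr)\,dt.
\end{equation}
The operator on $L^2(\HH)$ with kernel $k(d(x,y))$ has norm $\sup_{t\in\RR}|h(t)|$. On $L^2(\HH)$ we have $\Delta\ge1$. The spectral expansion of an automorphic kernel (\cite[\S4.1]{Friedman}) can be written as
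\begin{equation}\label{eqPretrace}
\sum_{\gamma\in\Gamma}k(d(P,\gamma Q))\chi(\gamma)
=\sum_{\lambda_m\le1}h(t_m)f_m(P)\otimes\overline{f_m(Q)}+\int_{(0,\infty)}h(t)\,d\Theta(t,\chi).
\end{equation}

An orbit of $\Gamma$ has $O(e^{2R})$ points in a ball of radius $R$. We also need the following form of equidistribution (\cite{Nicholls}): in a fixed cone over a round disc at infinity, the number of orbit points within distance $R$ of the vertex is asymptotic to a positive multiple of $e^{2R}$.

\section{The Classical Upper Bounds}\label{secUpper}

The next lemma is standard. We recall its proof because the uniformity in $\chi$ matters to us.

\begin{lem}\label{lemUpper}
The following hold uniformly for finite-dimensional unitary $\chi$.

(1) $\big\|\sum_{\lambda_m\le1}c_mf_m(P)\otimes\overline{f_m(Q)}\big\|\ll\max|c_m|$.

(2) $\|\Rm(T,\chi)\|\ll(2+T)^2/\log(2+T)$ for $T\ge0$.

(3) $\|E(R,\chi)\|\ll e^{3R/2}$ for $R\ge2$.
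\end{lem}

\begin{proof}
(1) Take $P=Q$ in \eqref{eqPretrace}, and let $k$ be the convolution square of a fixed non-negative radial bump function. Then $h\ge0$ on the spectrum, $h\gg1$ on $i[0,1]$, and the left side is bounded. Hence $\sum_{\lambda_m\le1}|\langle f_m(P),v\rangle|^2\ll|v|^2$. The same holds at $Q$, and the Cauchy--Schwarz inequality gives (1).

(2) Let $w\ge0$ be an even Schwartz function of integral one, positive on $[-1,1]$, whose Fourier transform is supported in $[-1,1]$. For $T\ge2$ put $\ell=\frac12\log T$ and $w_\ell(t)=\ell w(\ell t)$.

First take $h(t)=w_\ell(t-\tau)+w_\ell(t+\tau)$ with $\tau\ge0$. By \eqref{eqTransform}, $k$ is supported in $[-\ell,\ell]$, with $k(0)\ll1+\tau^2$ and $k(r)\ll(1+\tau)/\sinh r$. Also $h\ll\ell e^\ell$ on $i[0,1]$. The sum of $1/\sinh d(P,\gamma P)$ over $0<d(P,\gamma P)\le\ell$ is $O(e^\ell)$. Using positivity at $(P,P)$ and $(Q,Q)$, and then Cauchy--Schwarz, we obtain for unit vectors $u,v$
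\begin{equation}\label{eqLocalWeyl}
\int_{(\tau,\tau+1/\ell]}\big|d\langle\Theta(t,\chi)u,v\rangle\big|\ll\frac{\tau^2+T^2}{\ell}.
\end{equation}

Next let $h$ be the convolution of $w_\ell$ with the indicator function of $[-T,T]$. Now $k(0)=T^3/6\pi^2+O(T)$, an integration by parts gives $k(r)\ll T/(r\sinh r)$, and $h\ll e^\ell$ on $i[0,1]$. So the integral in \eqref{eqPretrace} equals the main term of $\Theta(T,\chi)$ up to $O(T^{3/2})$. By \eqref{eqLocalWeyl} and (1) it also equals $\Theta(T,\chi)+O(T^2/\ell)$. The range $T\le2$ is covered by \eqref{eqLocalWeyl} and (1).

(3) Smooth the indicator function of $[-R,R]$ at the scale $\delta=e^{-R/2}$. Its transform is $O(Re^R)$ on $[0,1]$ and $O(e^Rt^{-2}(1+\delta t)^{-2})$ on $[1,\infty)$. By \eqref{eqLocalWeyl} with $T=2$, the integral in \eqref{eqPretrace} is $O(e^R/\delta)$. By (1), the smoothing changes $M$ by $O(\delta e^{2R})$. The case $\chi=1$ now shows that a shell of width $O(\delta)$ contains $O(e^{3R/2})$ lattice points. This bounds the effect of the smoothing on $N(R,\chi)$ for every $\chi$.
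\end{proof}

\section{Quasi-Fuchsian Subgroups}

\begin{lem}\label{lemSurface}
There are a torsion-free subgroup $\Gamma_0$ of finite index in $\Gamma$ and a subgroup $S<\Gamma_0$ with the following properties.

(1) The limit set of $S$ is a Jordan curve, $S$ preserves each complementary disc, and $S$ acts cocompactly on the convex hull of the curve.

(2) There is a homomorphism $\pi:\Gamma_0\to S$ which is the identity on $S$.

(3) Let $\chi_1$ be a unitary representation, on a Hilbert space, of a subgroup $\Gamma_1$ of finite index in $\Gamma_0$, and let $u,v$ be unit vectors. On any finite subset of $\Gamma_1$, the function $\langle\chi_1(\gamma)u,v\rangle$ can be approximated arbitrarily well by such a coefficient of a finite-dimensional unitary representation with finite image.
\end{lem}

\begin{proof}
By Agol \cite{Agol} and Wise \cite{Wise}, $\Gamma$ is virtually compact special, and some torsion-free subgroup of finite index is the group of a manifold that fibres over the circle. That subgroup contains an $S$ as in (1), by \cite{KM} in the closed case and by \cite{BC}, which extends work of Masters and Zhang, in the cusped case. By \cite[Theorem 1.3]{CDW}, $S$ is a retract of a further subgroup $\Gamma_0$ of finite index. Statement (3) is property FD of Lubotzky and Shalom. It holds for free groups, for surface groups, and for their extensions with quotient $\ZZ$ (\cite[\S2]{LS}, \cite{BTD}), and $\Gamma_1$ is such an extension.
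\end{proof}

Part (3) will be used only for the assertions about finite image.

\chapter{The Bending Theorem}

In this chapter we construct unitary representations with a prescribed matrix coefficient on a large ball.

\section{Walls}\label{secWalls}

Let $\W$ be the convex hull of the limit set of $S$. Its complement in $\HH$ has two components $H_-$ and $H_+$, both invariant under $S$. Fix a point $o_0\in\W$.

The group $S$ acts freely and properly discontinuously away from its limit set. So we can choose small closed half-spaces $Y_\pm\subset H_\pm$ such that $sY_\pm\cap Y_\pm=\emptyset$ for $1\ne s\in S$, and such that $Y_-$, $\W$, $Y_+$ have disjoint closures in the closed ball. Because these closures are disjoint, there is a constant $C_0$ with
\begin{equation}\label{eqGromov}
d(x,y)\ge d(o_0,x)+d(o_0,y)-C_0
\end{equation}
whenever $x$ and $y$ lie in two different ones of the three sets. Choose closed squares $U_\pm\subset\CC$ in the interior of the boundary at infinity of $Y_\pm$. Let $\Omega_\pm$ be the cone with vertex $o_0$ over a closed round disc in the interior of $U_\pm$.

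Fix a number $D>2C_0+4$.

\begin{lem}\label{lemWalls}
There is a subgroup $\Gamma_1$ of finite index in $\Gamma_0$, containing $S$, such that $d(\W,g\W)>D$ for all $g\in\Gamma_1$ not in $S$.
\end{lem}

\begin{proof}
Since $S$ is cocompact on $\W$, the elements $g\in\Gamma_0$ with $g\notin S$ and $d(\W,g\W)\le D$ form finitely many double cosets $Sg_iS$. We have $g_i\ne\pi(g_i)$. By residual finiteness there is a homomorphism $q$ to a finite group with $q(g_i)\ne q(\pi(g_i))$ for all $i$. Take $\Gamma_1=\{g\,|\,q(g)=q(\pi(g))\}$.
\end{proof}

We call the sets $g\W$, for $g\in\Gamma_1/S$, the \emph{walls}. The \emph{positive side} of $g\W$ is $gH_+$. Its \emph{negative side} is the rest of $\HH$, including the wall itself.

\begin{nota}
For large $\rho$ set
\begin{align*}
\A&\df\{a\in\Gamma_1\,|\,aP\in\Omega_-,\ \rho\le d(o_0,aP)\le\rho+1\},\\
\B&\df\{b\in\Gamma_1\,|\,bQ\in\Omega_+,\ \rho\le d(o_0,bQ)\le\rho+1\}.
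\end{align*}
\end{nota}

Both sets have $\asymp e^{2\rho}$ elements. We have $\A P\subset Y_-$ and $\B Q\subset Y_+$. Hence the cosets $Sa$ are distinct, and so are the cosets $Sb$. By \eqref{eqGromov},
\begin{gather}
d(aP,\W)\ge\rho-C_0,\qquad d(bQ,\W)\ge\rho-C_0,\label{eqFar}\\
2\rho-C_0\le d(aP,bQ)\le2\rho+2.\label{eqRange}
\end{gather}

\section{Finite Quotients}

\begin{lem}\label{lemQuotient}
For large $L$ there is a finite quotient $g\mapsto\bar g$ of $\Gamma_1$, of order $e^{O(L)}$, with the following property. If $d(o_0,go_0)\le L$, then $\bar g=1$ only if $g=1$, and $\bar g\in\bar S$ only if $g\in S$.
\end{lem}

\begin{proof}
The group $\Gamma_1$ is finitely generated and is conjugate into $\PSL(2)$ of a number field (\cite[Chapter 3]{MR}). So it embeds in some $\GL(n,\ZZ[1/m])$.

There are $O(e^{2L})$ elements $g$ to consider, and each has word length $O(e^L)$. Indeed, $\Gamma_1$ acts cocompactly on the complement of a family of disjoint horoballs, and a geodesic arc of length $\ell$ across a horoball can be replaced by a path of length $2\sinh(\ell/2)$ on its boundary. Therefore the entries of $g-1$ and of $g-\pi(g)$ have numerators of size $\exp(O(e^L))$.

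From each of these matrices that is not zero choose a non-zero entry. The chosen numerators have $O(e^{3L})$ prime factors in all, so some prime $p\le e^{4L}$ divides none of them and does not divide $m$. Put $\bar g=(g\bmod p,\ \pi(g)\bmod p)$. If $\bar g=1$ then $g=1$. If $\bar g\in\bar S$ then $g\equiv\pi(g)\pmod p$, and hence $g=\pi(g)\in S$.
\end{proof}

\section{Statement of the Theorem}

For a representation on a Hilbert space, the inequality $\Delta(\Gamma,\chi)\ge\lambda$ will mean that $\int|\nabla f|^2\ge\lambda\int|f|^2$, over a fundamental domain, for all smooth $\chi$-automorphic $f$ of compact support modulo $\Gamma$.

\begin{thm}\label{thmBend}
Let $\rho$ be large, and let $B=(B_{ab})_{a\in\A,\,b\in\B}$ be a matrix of operator norm at most one. There are a unitary representation $\chi$ of $\Gamma$ and unit vectors $u,v$ such that
\begin{equation}\label{eqCoefficient}
\langle\chi(\gamma)u,v\rangle=\sum_{\substack{a\in\A,\ b\in\B\\ a^{-1}b=\gamma}}B_{ab}
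\qquad\text{whenever }d(P,\gamma Q)\le2\rho+4.
\end{equation}
The representation can be chosen to be of either of the following types:

(a) it has dimension $e^{O(\rho)}$;

(b) it acts on a separable Hilbert space, and $\Delta(\Gamma,\chi)\ge1-9\pi^2/D^2$.

\noindent If an arbitrarily small error is allowed in \eqref{eqCoefficient}, it can also be chosen of a third type:

(c) it is finite-dimensional and has finite image.
\end{thm}

\section{Proof of the Theorem}

It suffices to construct a representation $\chi_1$ of $\Gamma_1$. Induction to $\Gamma$ extends a matrix coefficient by zero, multiplies the dimension by a constant, preserves finiteness of the image, and replaces the Laplacian by a unitarily equivalent one. By Lemma~\ref{lemSurface}(3), type (c) follows from type (b).

\subsection{The representation}

For type (a), let $\bar\Gamma$ be the quotient of Lemma~\ref{lemQuotient} with $L=10\rho$. For type (b), let $\bar\Gamma=\Gamma_1$. Let $\sigma$ be the left regular representation of $\Gamma_1$ on $\ell^2(\bar\Gamma)\oplus\ell^2(\bar\Gamma)$. Denote the standard bases of the two summands by $e_g$ and $e'_g$, omitting the bars.

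The matrix
$$ \begin{pmatrix}(1-BB^*)^{1/2}&B\\-B^*&(1-B^*B)^{1/2}\end{pmatrix} $$
is unitary on $\CC^\A\oplus\CC^\B$. For each $s\in\bar S$ let an operator $W$ act by this matrix on the span of the vectors $e_{sa}$ and $e'_{sb}$. These spans are mutually orthogonal, because by Lemma~\ref{lemQuotient} the cosets $\bar Sa$ are still distinct, as are the cosets $\bar Sb$. Let $W$ fix all the other basis vectors. Then $W$ is unitary and commutes with $\sigma(S)$. So
$$ W_g\df\sigma(g)W\sigma(g)^{-1} $$
depends only on the wall $g\W$.

Let $x,y\in\HH$. The walls that have $x$ and $y$ on opposite sides meet the segment $[x,y]$ in finitely many disjoint intervals. List them as $g_1\W,\dots,g_n\W$, in order from $x$ to $y$, and set
$$ \bW(x,y)\df W_{g_1}^{\epsilon_1}\cdots W_{g_n}^{\epsilon_n}. $$
Here $\epsilon_i=1$ if $y$ is on the positive side of $g_i\W$, and $\epsilon_i=-1$ otherwise. The walls are disjoint and each one separates $\HH$, so they are the edges of a tree, and $\bW(x,y)$ is the product along a path in that tree. Consequently
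$$ \bW(x,y)\bW(y,z)=\bW(x,z),\qquad\bW(\gamma x,\gamma y)=\sigma(\gamma)\bW(x,y)\sigma(\gamma)^{-1}. $$
It follows that
$$ \chi_1(\gamma)\df\bW(P,\gamma P)\,\sigma(\gamma) $$
is a unitary representation of $\Gamma_1$. Put $u=\bW(P,Q)e'_1$ and $v=e_1$. Then
\begin{equation}\label{eqTransport}
\langle\chi_1(\gamma)u,v\rangle=\langle\bW(P,\gamma Q)e'_\gamma,e_1\rangle.
\end{equation}

\subsection{The matrix coefficient}

Let $\gamma\in\Gamma_1$ satisfy $d(P,\gamma Q)\le2\rho+4$, and consider the walls separating $P$ from $\gamma Q$. Call such a wall \emph{$P$-active} if it is $a^{-1}\W$ for some $a\in\A$, and \emph{$Q$-active} if it is $\gamma b^{-1}\W$ for some $b\in\B$.

Each of the separating walls can be written as $g\W$ with $d(o_0,go_0)\le2\rho+O(1)$. The operator $W_g$ fixes $e_1$ unless the image of $g^{-1}a^{-1}$ lies in $\bar S$ for some $a$. By Lemma~\ref{lemQuotient}, this happens only if $g\W$ is $P$-active. In the same way, $W_g$ fixes $e'_\gamma$ unless $g\W$ is $Q$-active.

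By \eqref{eqFar}, a $P$-active wall meets $[P,\gamma Q]$ at distance at least $\rho-C_0$ from $P$, and a $Q$-active wall meets it at distance at most $\rho+C_0+4$ from $P$. Distinct walls are more than $2C_0+4$ apart. Hence \emph{no $P$-active wall comes strictly before a $Q$-active wall}.

In \eqref{eqTransport} we may delete all factors after the last $Q$-active wall, since they fix $e'_\gamma$. We may then delete all factors before the first $P$-active wall, since they are unitary and fix $e_1$. If no wall is active in both senses, nothing remains, and the coefficient is $\langle e'_\gamma,e_1\rangle=0$. In this case the right side of \eqref{eqCoefficient} vanishes too, because a relation $\gamma=a^{-1}b$ would make $a^{-1}\W$ a separating wall that is active in both senses.

Otherwise there is exactly one such wall, $a^{-1}\W=\gamma b^{-1}\W$, and it determines $a$ and $b$. We have $a\gamma=sb$ with $s\in S$, and $P$ is on the negative side of the wall. So the coefficient is
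$$ \langle W_{a^{-1}}e'_\gamma,e_1\rangle=\langle We'_{sb},e_a\rangle. $$
This equals $B_{ab}$ if $\bar s=1$, and zero otherwise. By Lemma~\ref{lemQuotient}, $\bar s=1$ if and only if $\gamma=a^{-1}b$. This proves \eqref{eqCoefficient}.

\subsection{The bottom of the spectrum}

Let $\bar\Gamma=\Gamma_1$. A $\sigma$-automorphic function is the same thing as a pair of functions on $\HH$, so $\Delta(\Gamma_1,\sigma)\ge1$.

Choose a $\Gamma_1$-invariant Lipschitz function $\theta$ with $|\nabla\theta|\le3\pi/D$, equal to $0$ within distance $D/6$ of the walls, and equal to $\pi/2$ at distance $D/3$ or more from all of them. Let $f$ be $\chi_1$-automorphic. Define
$$ F_1(x)=\sin\theta(x)\,\bW(x,P)f(x). $$
On the $D/3$-neighbourhood of the wall $g\W$ define
$$ F_2(x)=\cos\theta(x)\,\bW(go_0,P)f(x), $$
and put $F_2=0$ away from these disjoint neighbourhoods. Both functions are $\sigma$-automorphic, and in each the unitary factor is locally constant on the support. Therefore
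$$ |F_1|^2+|F_2|^2=|f|^2,\qquad|\nabla F_1|^2+|\nabla F_2|^2=|\nabla f|^2+|\nabla\theta|^2|f|^2. $$
Integrating, we obtain $\Delta(\Gamma_1,\chi_1)\ge1-9\pi^2/D^2$. This completes the proof of Theorem~\ref{thmBend}. \qed

\chapter{The Shell Sum}

In this chapter we choose the matrix $B$ so that an oscillating sum over a thin shell becomes as large as the spectral expansion permits.

\section{Statement of the Theorem}\label{secShellStatement}

Fix a real function $0\ne\Psi\in C_c^\infty(-1,1)$, and let $\psi$ be its seventh derivative. For $R\ge2$ and $0<\delta\le1$ define
$$ k_{R,\delta}(r)\df\psi\Big(\frac{r-R}{\delta}\Big)\frac{\sinh R}{\sinh r}\quad(r>0),\qquad
K(R,\delta,\chi)\df\sum_{\gamma\in\Gamma}k_{R,\delta}(d(P,\gamma Q))\,\chi(\gamma). $$
By \eqref{eqTransform}, the Selberg transform of $k_{R,\delta}$ is
\begin{equation}\label{eqH}
h_{R,\delta}(t)=2\pi\delta^2\sinh R\,\big(e^{itR}\mu(\delta t)+e^{-itR}\mu(-\delta t)\big),\qquad
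\mu(x)\df\frac1{ix}\int\psi(y)e^{ixy}\,dy.
\end{equation}
The function $\mu$ is entire, is of Schwartz class on $\RR$, and is $O(x^6)$ at the origin. From \eqref{eqPretrace}, Lemma~\ref{lemUpper}(1) and \eqref{eqLocalWeyl} we get, for finite-dimensional $\chi$,
\begin{equation}\label{eqShellUpper}
\|K(R,\delta,\chi)\|\ll e^{2R}\delta^8+e^R\delta^{-1}.
\end{equation}
The first term bounds the contribution of the eigenvalues $\lambda_m\le1$. The second comes from putting absolute values on the rest of the spectrum. We show that the second term is attained.

\begin{thm}\label{thmShell}
There are $c,\delta_0>0$ such that the following holds. Let $\rho$ be large and $e^{-2\rho/3}\le\delta\le\delta_0$. Then there are a radius $R\in[2\rho-C_0-1,\,2\rho+3]$ and a representation $\chi$, of any one of the types (a), (b), (c) of Theorem~\ref{thmBend}, with
$$ \|K(R,\delta,\chi)\|\ge c\,e^R\delta^{-1}. $$
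\end{thm}

\section{Cells}

Let $o$ be a point with $d(o,o_0)\le1$. Give $x\in\HH$ the polar coordinates $p=(r,z)$, where $r=d(o,x)-\rho$ and $z$ is the endpoint of the ray from $o$ through $x$. For large $\rho$, the points of $\A P$ and of $\B Q$ lie in the boxes
$$ X_-\df[-2,3]\times U_-,\qquad X_+\df[-2,3]\times U_+ $$
respectively, at a distance $\gg1$ from their boundaries. Divide $\RR\times\CC$ into cubes of side $\delta$, called \emph{cells}. If $\delta_0$ is small, every cell containing one of our points lies in the corresponding box.

Let $m(a)$ be the number of points of $\A P$ in the cell of $aP$. Define $m(b)$ in the same way for $\B Q$.

\begin{lem}\label{lemCells}
The point $o$ can be chosen so that
$$ \sum_{a\in\A}m(a)^{-1/2}\gg e^\rho\delta^{-3/2},\qquad\sum_{b\in\B}m(b)^{-1/2}\gg e^\rho\delta^{-3/2}. $$
\end{lem}

\begin{proof}
We first bound the average over $o$ of $\sum_am(a)$, the number of pairs $(a,a')$ for which $aP$ and $a'P$ share a cell. For such a pair the distances from $o$ differ by at most $\delta$, and the angle at $o$ is $O(\delta)$. Put $g=a^{-1}a'$ and $\ell_g=d(P,gP)$. The law of cosines gives
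\begin{equation}\label{eqClose}
e^{\ell_g}\ll\delta^2e^{2\rho}.
\end{equation}
Moreover the point $a^{-1}o$ belongs to the set
$$ Z_g\df\{x\,|\,|d(x,P)-\rho|\le2,\ |d(x,P)-d(x,gP)|\le\delta\}. $$
The translates by the elements $a^{-1}$ of the unit ball about $o_0$ have bounded overlap. So the integral of $\sum_am(a)$ over $o$ is $O(\sum_g\operatorname{vol}Z_g)$, where $g\in\Gamma_1$ is subject to \eqref{eqClose}.

We have $\operatorname{vol}Z_1\ll e^{2\rho}$. If $g\ne1$ then $\ell_g\gg1$. Write $s=d(x,P)$, and let $\phi$ be the angle at $P$ between $x$ and $gP$. Then
\begin{equation}\label{eqCosine}
\cosh d(x,gP)=\cosh s\cosh\ell_g-\sinh s\sinh\ell_g\cos\phi.
\end{equation}
For fixed $s$, the condition $x\in Z_g$ therefore confines $\cos\phi$ to an interval of length $O(\delta e^{-\ell_g})$. On the two-sphere $\cos\phi$ is uniformly distributed, so $\operatorname{vol}Z_g\ll e^{2\rho}\delta e^{-\ell_g}$. The sum of $e^{-\ell_g}$ over the range \eqref{eqClose} is $O(\delta^2e^{2\rho})$. Since $\delta^3e^{2\rho}\ge1$, the average of $\sum_am(a)$ is $O(\delta^3e^{4\rho})$.

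The same is true of $\sum_bm(b)$, so we can choose $o$ for which both sums are $O(\delta^3e^{4\rho})$. By H\"older's inequality,
$$ e^{2\rho}\ll|\A|\le\Big(\sum_am(a)^{-1/2}\Big)^{2/3}\Big(\sum_am(a)\Big)^{1/3}, $$
and similarly for $\B$. The lemma follows.
\end{proof}

\section{The Discretized Wave Operator}

The following lemma is a discrete form of the familiar fact that spherical means in three dimensions gain one derivative in $L^2$.

\begin{lem}\label{lemNorm}
Let $R=2\rho+O(1)$. The matrix with entries
$$ \frac{k_{R,\delta}(d(aP,bQ))}{\sqrt{m(a)m(b)}}\qquad(a\in\A,\ b\in\B) $$
has operator norm $O(\delta^{-1})$.
\end{lem}

\begin{proof}
Call a function on a fixed neighbourhood of $X_-\times X_+$ \emph{tame} if it and each of its derivatives are bounded, uniformly in $\rho$, $\delta$, $R$ and $o$. Multiplication of a kernel by a tame function increases the norm of the corresponding operator $L^2(X_+)\to L^2(X_-)$ by at most a bounded factor. To see this, cut the tame function off and expand it in an absolutely convergent Fourier series. Here the boxes carry Lebesgue measure.

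Write $d=d(p,q)$ for the hyperbolic distance between $p\in X_-$ and $q\in X_+$. The angle that $p$ and $q$ subtend at $o$ is bounded below, so the law of cosines shows that $d-2\rho$ is tame. The volume form is $e^{2\rho}J(p)\,dp$, where $J$ and $1/J$ are tame.

For $j\ge0$, the computation \eqref{eqH}, with $\psi^{(j)}$ in place of $\psi$, shows that the kernel $\psi^{(j)}((d-R)/\delta)/\sinh d$ has norm $O(\delta^2)$ on $L^2(\HH)$. Passing to Lebesgue measure multiplies this kernel by $e^{2\rho}\sqrt{J(p)J(q)}$. As $e^{-2\rho}\sinh d$ is tame, the kernel $\psi^{(j)}((d-R)/\delta)$ has norm $O(\delta^2)$ from $L^2(X_+)$ to $L^2(X_-)$.

For multi-indices $\alpha,\beta$ of order at most two, put
$$ K_{\alpha\beta}(p,q)\df(\delta\partial_p)^\alpha(\delta\partial_q)^\beta k_{R,\delta}(d(p,q)). $$
This is a combination, with tame coefficients, of the kernels $\psi^{(j)}((d-R)/\delta)$ for $j\le4$. So its operator norm is $O(\delta^2)$ as well.

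We now replace point values by integrals. On a three-dimensional cube, evaluation at a point is a bounded functional on the Sobolev space $H^2$. After scaling we obtain functions $\omega_{a,\alpha}$, supported in the cell of $aP$, with $\|\omega_{a,\alpha}\|_2\ll\delta^{-3/2}$, such that
$$ F(aP)=\sum_{|\alpha|\le2}\int(\delta\partial)^\alpha F\cdot\omega_{a,\alpha}\,dp $$
for all smooth $F$. Choose functions $\omega_{b,\beta}$ in the same way. Given vectors $\xi\in\CC^\A$ and $\eta\in\CC^\B$, set
$$ F_\alpha=\sum_a\frac{\xi_a\,\omega_{a,\alpha}}{\sqrt{m(a)}},\qquad G_\beta=\sum_b\frac{\eta_b\,\omega_{b,\beta}}{\sqrt{m(b)}}. $$
The Cauchy--Schwarz inequality, applied in each cell, gives $\|F_\alpha\|_2\ll\delta^{-3/2}|\xi|$ and $\|G_\beta\|_2\ll\delta^{-3/2}|\eta|$. Hence
\begin{align*}
\sum_{a,b}\xi_a\eta_b\frac{k_{R,\delta}(d(aP,bQ))}{\sqrt{m(a)m(b)}}
&=\sum_{\alpha,\beta}\iint K_{\alpha\beta}(p,q)F_\alpha(p)G_\beta(q)\,dp\,dq\\
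&\ll\delta^2\cdot\delta^{-3}\,|\xi|\,|\eta|.\qedhere
\end{align*}
\end{proof}

\section{Completion of the Proof}

Choose $o$ as in Lemma~\ref{lemCells}, and put
$$ I(R)\df\sum_{a,b}\frac{k_{R,\delta}(d(aP,bQ))^2}{\sqrt{m(a)m(b)}}. $$
Integrate over $2\rho-C_0-1\le R\le2\rho+3$. By \eqref{eqRange}, each numerator has integral $\gg\delta$. So by Lemma~\ref{lemCells} there is an $R$ in this interval with
$$ I(R)\gg\delta\cdot e^{2\rho}\delta^{-3}. $$
By Lemma~\ref{lemNorm}, for a small constant $c_1>0$ the matrix
$$ B_{ab}\df c_1\delta\,\frac{k_{R,\delta}(d(aP,bQ))}{\sqrt{m(a)m(b)}} $$
has norm at most one. Apply Theorem~\ref{thmBend} to it. The function $k_{R,\delta}$ vanishes beyond $2\rho+4$, and $d(P,a^{-1}bQ)=d(aP,bQ)$. Thus \eqref{eqCoefficient} gives
$$ \langle K(R,\delta,\chi)u,v\rangle=\sum_{a,b}k_{R,\delta}(d(aP,bQ))B_{ab}=c_1\delta\,I(R)\gg e^R\delta^{-1}. $$
For type (c) the first equality holds up to an error as small as we please. This proves Theorem~\ref{thmShell}. \qed

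\chapter{The Remainder Terms}

We now deduce the results announced in the introduction. In the first three sections we use Theorem~\ref{thmShell} with
$$ \delta=e^{-2\rho/3}\asymp e^{-R/3}. $$
For this choice $e^R\delta^{-1}\asymp e^{4R/3}$, while the first term in \eqref{eqShellUpper} is bounded.

\section{The Lattice Point Remainder}

\begin{thm}\label{thmLattice}
Let $\Gamma$ be a cofinite Kleinian group and $P,Q\in\HH$. For every large $\rho$ there are a radius $r=2\rho+O(1)$ and a unitary representation $\chi$ of dimension $e^{O(r)}$ such that
$$ \|E(r,\chi)\|\gg e^{4r/3}. $$
The same holds with a finite-dimensional $\chi$ of finite image, without the bound on its dimension.
\end{thm}

\begin{proof}
Take $R$ and $\chi$ from Theorem~\ref{thmShell}, with $\chi$ of type (a) or (c). We have $K(R,\delta,\chi)=\int k_{R,\delta}(r)\,dN(r,\chi)$. By \eqref{eqH} and Lemma~\ref{lemUpper}(1),
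$$ \int k_{R,\delta}(r)\,dM(r,\chi)=\sum_{\lambda_m\le1}h_{R,\delta}(t_m)f_m(P)\otimes\overline{f_m(Q)}=O(e^{2R}\delta^8)=O(1). $$
An integration by parts gives
$$ K(R,\delta,\chi)=-\int k_{R,\delta}'(r)E(r,\chi)\,dr+O(1). $$
Since $\int|k'_{R,\delta}|\ll1$, some $r\in[R-\delta,R+\delta]$ has the required property.
\end{proof}

\section{The Weyl Remainder}\label{secWeyl}

\begin{thm}\label{thmWeyl}
Let $\Gamma$ be a cofinite Kleinian group and $P,Q\in\HH$. For every large $T$ there are a number $t\asymp T$ and a unitary representation $\chi$ of dimension $T^{O(1)}$ such that
$$ \|\Rm(t,\chi)\|\gg\frac{T^2}{\log T}. $$
The same holds with a finite-dimensional $\chi$ of finite image, without the bound on its dimension.
\end{thm}

\begin{proof}
Take $\rho=\frac32\log T$, so that $\delta=1/T$. Theorem~\ref{thmShell} gives $R=3\log T+O(1)$ and $\chi$ with $\|K(R,\delta,\chi)\|\gg e^RT$.

Write $h=h_{R,\delta}$. We have $h(0)=0$, and $\int_0^\infty h(t)t^2\,dt=0$ because $k_{R,\delta}$ vanishes at the origin. So \eqref{eqPretrace} and an integration by parts give
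$$ K(R,\delta,\chi)=-\int_0^\infty h'(t)\,\Rm(t,\chi)\,dt+O(1). $$
By \eqref{eqH}, $h'(t)\ll e^RT^{-2}(\log T)(1+t/T)^{-10}$. Hence
$$ \int_0^\infty\|\Rm(t,\chi)\|\,(1+t/T)^{-10}\,dt\gg\frac{T^3}{\log T}. $$
By Lemma~\ref{lemUpper}(2), for $0<\eta<1$ the ranges $t\le\eta T$ and $t\ge T/\eta$ contribute $O(\eta T^3/\log T)$. If $\eta$ is a small enough constant, this is less than half of the total. The remaining range then contains the required $t$.
\end{proof}

Together with \eqref{eqClassical}, this proves the second theorem of the introduction.

\section{A Single Representation without Small Eigenvalues}\label{secGap}

\begin{thm}
Let $\Gamma$ be a cofinite Kleinian group, $P,Q\in\HH$ and $\epsilon>0$. There is a unitary representation $\chi$ of $\Gamma$ on a separable Hilbert space such that
$$ \Delta(\Gamma,\chi)\ge1-\epsilon\qquad\text{and}\qquad\limsup_{r\to\infty}e^{-4r/3}\|N(r,\chi)\|>0. $$
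\end{thm}

\begin{proof}
In \S\ref{secWalls} choose $D$ with $9\pi^2/D^2\le\epsilon$. For each large integer $\rho$ let $\chi_\rho$ be the representation of type (b) given by Theorem~\ref{thmShell}. Since $K(R,\delta,\chi_\rho)=-\int k'_{R,\delta}(r)N(r,\chi_\rho)\,dr$, we have $\|N(r,\chi_\rho)\|\gg e^{4r/3}$ for some $r=2\rho+O(1)$. Let $\chi$ be the direct sum of the $\chi_\rho$.
\end{proof}

For comparison, an eigenvalue in $[1-\epsilon,1]$ enters the main term with a weight of size only $O(re^{(1+\sqrt\epsilon)r})$.

\section{The Two-Dimensional Case}\label{secTwo}

Now let $\Gamma$ be a cofinite Fuchsian group and $P,Q\in\mathbb H^2$. Let $\varphi_t(r)$ be the spherical function with eigenvalue $\frac14+t^2$. Define $N$ and $E=N-M$ as before, with
$$ M(R,\chi)\df\sum_{\lambda_m\le1/4}\left(2\pi\int_0^R\varphi_{t_m}(r)\sinh r\,dr\right)f_m(P)\otimes\overline{f_m(Q)}. $$

\begin{thm}
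For every large $\rho$ there are a radius $r=2\rho+O(1)$ and a unitary representation $\chi$ of dimension $e^{O(r)}$ such that
$$ \|E(r,\chi)\|\gg e^{5r/8}. $$
The same holds with a finite-dimensional $\chi$ of finite image, without the bound on its dimension.
\end{thm}

\begin{proof}
We go through the places where the dimension enters.

\emph{Walls.} Let $\Gamma_0$ be a torsion-free subgroup of finite index and positive genus. Let $S$ be generated by a non-separating simple closed geodesic, and let $\W$ be its axis. The intersection number with a dual curve gives the retraction $\pi$. The group $\Gamma_0$ is a free group or a surface group, so it has property FD and embeds in some $\GL(n,\ZZ)$. With intervals in place of discs and squares, the proof of Theorem~\ref{thmBend} is unchanged. Now $|\A|\asymp|\B|\asymp e^\rho$.

\emph{Cells.} Take $\delta=e^{-\rho/2}$. Inequality \eqref{eqClose} still holds. By \eqref{eqCosine}, on $Z_g$ we have
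$$ \cos\phi=\coth s\,\tanh(\ell_g/2)+O(\delta e^{-\ell_g}). $$
In view of \eqref{eqClose} this gives $|\sin\phi|\asymp e^{-\ell_g/2}$ for $g\ne1$. So $\phi$ lies in a set of measure $O(\delta e^{-\ell_g/2})$. The sum of $e^{-\ell_g/2}$ over the range \eqref{eqClose} is $O(\delta e^\rho)$. Thus the average of $\sum_am(a)$ is $O(e^\rho+\delta^2e^{2\rho})=O(e^\rho)$. For a suitable $o$, H\"older's inequality gives $\sum_am(a)^{-1/2}\gg e^\rho$, and likewise for $\B$.

\emph{The norm.} Put $w_t(r)=\varphi_t(r)\sqrt{\sinh r}$. For $r\ge1$ and real $t$, Harish-Chandra's expansion (\cite[Chapter IV]{Helgason}) gives the standard bounds
$$ w_t(r)\ll|t|^{-1/2}\quad(|t|\ge1),\qquad w_t'(r)\ll(1+|t|)^{1/2}. $$
The kernel $\psi^{(j)}((r-R)/\delta)/\sqrt{\sinh r}$ has the transform $2\pi\int\psi^{(j)}((r-R)/\delta)w_t(r)\,dr$. This is $O(\delta^{3/2})$, by the first bound if $|t|\ge1/\delta$, and by the second bound and one integration by parts if $|t|\le1/\delta$. The area form and $\sqrt{\sinh d}$ are both of size $e^\rho$. So the proof of Lemma~\ref{lemNorm}, applied to $k(r)=\psi((r-R)/\delta)$, gives the norm $O(\delta^{3/2}\cdot\delta^{-2})=O(\delta^{-1/2})$.

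\emph{Conclusion.} For some $R=2\rho+O(1)$ we have $I(R)\gg\delta e^{2\rho}$. Taking the factor $c_1\delta^{1/2}$ in the definition of $B$, we obtain
$$ \Big\|\int k(r)\,dN(r,\chi)\Big\|\gg\delta^{3/2}e^{2\rho}\asymp e^{5R/8}. $$
Lemma~\ref{lemUpper}(1) holds for the eigenvalues $\lambda_m\le1/4$, with the same proof. For these eigenvalues each derivative of $\varphi_{t_m}$ is uniformly bounded on $r\ge1$, so $M^{(8)}(r,\chi)=O(e^r)$. Seven integrations by parts give $\int k\,dM=O(\delta^8e^R)=O(1)$. We finish as in Theorem~\ref{thmLattice}.
\end{proof}

\section{The Remaining Range}

Our method gains nothing from shells thinner than $e^{-R/3}$, because there are then fewer lattice points than cells. We have not been able to improve the upper bound \eqref{eqClassical} in this range. We expect that it is the lower bound which is correct.

\begin{conj*}
For every cofinite Kleinian group, $\|E(R,\chi)\|\ll_\epsilon e^{(4/3+\epsilon)R}$ uniformly in the finite-dimensional unitary representation $\chi$.
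\end{conj*}

\end{document}
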